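\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage[colorlinks=true, citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\title{Vizing's question for triangle-free graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Vizing asked in 1965 whether Kempe changes always suffice to turn a proper edge colouring into an optimal one. Bonamy, Defrain, Klimo\v{s}ov\'a, Lagoutte and Narboni showed that they do in triangle-free graphs, and that the optimal colouring can even be prescribed. We give a short, self-contained proof of their theorem.
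\end{abstract}

\section{Introduction}\label{sec:intro}

In 1964, Vizing~\cite{vizing64} showed that the chromatic index $\chi'(G)$ of a simple graph $G$ exceeds its maximum degree $\Delta(G)$ by at most one. His argument relies on \emph{Kempe changes}, each of which exchanges two colours on one component of the subgraph formed by the edges with these colours. It transforms any proper edge colouring into one with at most $\Delta(G)+1$ colours. This may be one colour too many, which led him to the following question.

\begin{question}[\cite{vizing65}]\label{qu:vizing}
Can every proper edge colouring of a graph $G$ be transformed by Kempe changes into one with $\chi'(G)$ colours?
\end{question}

Two proper edge colourings with colours in $\{1,\ldots,k\}$ are \emph{Kempe-equivalent} if some sequence of Kempe changes within these $k$ colours leads from one to the other. Mohar~\cite{mohar} proved that any two such colourings of a simple graph are Kempe-equivalent when $k\geq\chi'(G)+2$. Question~\ref{qu:vizing} was then settled for maximum degree $3$ by McDonald, Mohar and Scheide~\cite{mms}, and for maximum degree $4$ by Asratian and Casselgren~\cite{ac}. Bonamy, Defrain, Klimo\v{s}ov\'a, Lagoutte and Narboni obtained the following result, with no restriction on the degrees.

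\begin{theorem}[\cite{bdkln}]\label{th:main}
Let $G$ be a triangle-free simple graph and let $k>\chi'(G)$. Then every proper $k$-edge-colouring of $G$ is Kempe-equivalent to every proper $\chi'(G)$-edge-colouring of $G$.
\end{theorem}

\begin{corollary}[\cite{bdkln}]
Any two proper $(\chi'(G)+1)$-edge-colourings of a triangle-free simple graph $G$ are Kempe-equivalent.
\end{corollary}

Asratian~\cite{asratian} adapted their proof to cover chordless graphs too, and Narboni~\cite{narboni} extended the theorem to all simple graphs by a much longer argument. Our purpose is to give a simpler proof of Theorem~\ref{th:main}. It relies on no outside result.

\subsection*{Comparison with earlier proofs}

The proof in~\cite{bdkln} reduces to regular graphs, invokes Mohar's theorem for $k\geq\chi'(G)+2$, and sorts Vizing's fans into paths, comets, non-saturated cycles and saturated cycles. Its hardest step, which is also that of~\cite{asratian}, treats two interlocking cycles around adjacent vertices. It passes through six intermediate colourings, as the changes made along the way have to be undone.

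We replace the analysis of cycles with one statement: two colourings that differ only on the edges at a vertex $w$ are Kempe-equivalent (Lemma~\ref{lem:star}). To prove it, we take a closest counterexample and apply Kempe changes to both colourings at once, so nothing needs to be undone. The new idea is then to run Vizing's classical argument on a \emph{non-edge} $sw$, where $s$ is at distance two from $w$. The fan cannot close up into a cycle through $s$, because $s$ is not a neighbour of $w$.

The other ingredients have known sources. Observation~\ref{obs:shift} and Lemma~\ref{lem:vizing} are Vizing's fan argument. Lemma~\ref{lem:star} is in essence the triangle-free case of Narboni's lemma that all cycles can be inverted~\cite{narboni}, for which he also considers a smallest counterexample. The two cases of Claim~\ref{cl:link} correspond to \emph{saturation} in~\cite{bdkln} and \emph{tightness} in~\cite{narboni}. Section~\ref{sec:main} follows the scheme of~\cite{mohar,ac,bdkln}, and avoids the reduction to regular graphs in the same way as~\cite{asratian}.

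\subsection*{Setting and notation}

Throughout, $G$ is a finite simple graph, $k>\Delta(G)$, and a \emph{colouring} is a proper edge colouring with colours in $\{1,\ldots,k\}$. A vertex \emph{misses} a colour if none of its edges has that colour. Every vertex misses at least one colour.

For distinct colours $c$ and $d$, the \emph{$(c,d)$-chain at $v$} is the component containing $v$ of the spanning subgraph formed by the edges coloured $c$ or $d$. To \emph{swap} it is to perform the Kempe change on it. If $v$ misses $c$, then this chain is a path (possibly a single vertex) with $v$ as an end, and $v$ misses $d$ after the swap. Recolouring an edge with a colour missing at both its ends is a Kempe change.

\section{Fans and stars}\label{sec:tools}

We first state our tools, and prove them in the subsections below. The first vertex of a fan is not required to be adjacent to its centre.

\begin{definition}
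Consider a colouring, a set $P$ of colours, and two distinct vertices $s$ and $w$.
\begin{itemize}
\item A \emph{$P$-fan from $s$ around $w$} is a sequence $(z_0,\ldots,z_r)$ of distinct vertices, with $r\geq 0$ and $z_0=s$, such that for $1\leq t\leq r$, $wz_t$ is an edge whose colour lies in $P$ and is missing at $z_{t-1}$.
\item The vertices $s$ and $w$ are \emph{$P$-compatible} if Kempe changes involving only colours of $P$ can make them miss a common colour of $P$.
\end{itemize}
\end{definition}

\begin{observation}\label{obs:shift}
If $w$ and the last vertex of a $P$-fan from $s$ around $w$ miss a common colour of $P$, then $s$ and $w$ are $P$-compatible.
\end{observation}

Vizing's argument shows that there is only one obstacle to compatibility.

\begin{lemma}\label{lem:vizing}
Suppose that $w$ misses a colour of $P$, and that no edge with a colour in $P$ joins $s$ to $w$. Then $s$ and $w$ are $P$-compatible, or some $P$-fan from $s$ around $w$ ends at a vertex that misses no colour of $P$.
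\end{lemma}

The heart of the proof is that the star of a vertex can be recoloured at will.

\begin{lemma}\label{lem:star}
If a vertex $w$ lies in no triangle, then any two colourings that agree on $G-w$ are Kempe-equivalent.
\end{lemma}

\subsection*{Vizing's argument: proofs of Observation~\ref{obs:shift} and Lemma~\ref{lem:vizing}}

\begin{proof}[Proof of Observation~\ref{obs:shift}]
Let $(z_0,\ldots,z_r)$ be the fan. There is nothing to do if $r=0$. Otherwise, recolour $wz_r$ with the common missing colour. Its former colour is now missing at both $w$ and $z_{r-1}$, and induction applies to $(z_0,\ldots,z_{r-1})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:vizing}]
Let $(z_0,\ldots,z_r)$ be a longest $P$-fan from $s$ around $w$. We may assume that $z_r$ misses some $c\in P$ and, by Observation~\ref{obs:shift}, that some edge at $w$ is coloured $c$. This edge is not $ws$, and it does not extend the fan, so it is $wz_t$ for some $1\leq t\leq r$. Thus both $z_{t-1}$ and $z_r$ miss $c$.

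Let $b\in P$ be missing at $w$. The $(b,c)$-chain $K$ at $w$ is a path with $w$ as an end, so it contains at most one of $z_{t-1}$ and $z_r$. Set $q=t-1$ if $z_{t-1}\notin K$, and $q=r$ otherwise. Swap the $(b,c)$-chain at $z_q$. It is disjoint from $K$, so the edges at $w$ keep their colours, and both $w$ and $z_q$ now miss $b$. Moreover, $(z_0,\ldots,z_q)$ is still a $P$-fan. Indeed, the only edge at $w$ coloured $b$ or $c$ is $wz_t$, which matters only if $q=r$, and in that case $z_{t-1}$ lies in $K$ and still misses $c$. Observation~\ref{obs:shift} completes the proof.
\end{proof}

\subsection*{Stars: a proof of Lemma~\ref{lem:star}}

\begin{proof}[Proof of Lemma~\ref{lem:star}]
Suppose the lemma fails at $w$. Call a pair of colourings \emph{critical} if they agree on $G-w$, are not Kempe-equivalent and, subject to this, differ on as few edges as possible. Let $(\alpha,\beta)$ be any critical pair, and let $D$ be the set of edges on which they differ. Colours, chains and missing colours refer to $\alpha$ unless $\beta$ is mentioned.

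\begin{claim}\label{cl:same}
We have $\alpha(D)=\beta(D)$.
\end{claim}

\begin{claimproof}
Let $wy\in D$. The colourings agree on the other edges at $y$, so $y$ misses $\beta(wy)$. If $w$ missed this colour too, we could give it to $wy$ and shrink $D$. So it appears on another edge at $w$, which must lie in $D$. Hence $\beta(D)\subseteq\alpha(D)$, and both sets have size $|D|$.
\end{claimproof}

Let $I=\alpha(D)$, let $P$ be the set of all other colours, and let $F$ be the set of ends of edges in $D$. The colours missing at $w$ lie in $P$, and are the same in $\alpha$ and $\beta$. For $i\in I$, define $x_i,y_i\in F$ and $i^+\in I\setminus\{i\}$ by
\[
\alpha(wx_i)=i,\qquad \beta(wy_i)=i,\qquad \beta(wx_i)=i^+ .
\]
Note that $y_i$ misses $i$ and $x_i$ misses $i^+$.

\begin{claim}\label{cl:link}
Let $i\in I$, and let $c$ be either $i^+$ or a colour missing at $w$. Then the $(i,c)$-chain at $y_i$ contains $w$.
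\end{claim}

\begin{claimproof}
Suppose that this chain $K$ avoids $w$. In $\beta$, the edges at $w$ coloured $i$ or $c$ are $wy_i$ and, if $c=i^+$, also $wx_i$. In the latter case, $x_i$ has no other edge coloured $i$ or $c$. So adding these one or two edges to $K$ gives a chain $K'$ of $\beta$. Swap $K$ in $\alpha$ and $K'$ in $\beta$. The new colourings agree outside $D$, so they form a critical pair and differ on all of $D$. If $c=i^+$, however, both give $wx_i$ the colour $i$. Otherwise, only the second uses $c$ on $D$, contrary to Claim~\ref{cl:same}.
\end{claimproof}

Call a Kempe change \emph{safe} if
\begin{enumerate}[(a)]
\item both of its colours lie in $P$, or
\item it swaps the $(i,c)$-chain at a vertex $z\notin F$ that misses $i$ or $c$, where $i$ and $c$ are as in Claim~\ref{cl:link}.
\end{enumerate}
In case~(b), the $(i,c)$-chain through $w$ is a path from $y_i$ to either $x_i$ or $w$. Its inner vertices miss neither colour, so it does not contain $z$. The chain at $z$ therefore avoids $w$, $x_i$ and $y_i$. Thus, in both cases, the swapped chain is also a chain of $\beta$ and has no edge in $D$. Swapping it in both colourings yields a critical pair with the same colours on $D$, to which all of the above applies with the same notation. We keep calling this pair $(\alpha,\beta)$.

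Now fix $i\in I$ and put $j=i^+$. By Claim~\ref{cl:link}, the $(i,j)$-chain at $y_i$ starts with an edge $y_is$ coloured $j$. We have $s\neq w$, as otherwise this chain is $y_iwx_i$ and swapping it in $\alpha$ shrinks $D$. Since $w$ lies in no triangle, \emph{$s$ is not adjacent to $w$}, and in particular $s\notin F$. We will make $s$ miss $i$ by safe changes, none of which recolours $y_is$.

We first arrange for $s$ and $w$ to be $P$-compatible. If they are not, Lemma~\ref{lem:vizing} gives a $P$-fan from $s$ around $w$ whose last vertex $z$ misses some $h\in I$. Here $z\notin F$, since either $z=s$ or the colour of $wz$ lies in $P$. We may assume that $h\neq j$: otherwise we swap the $(i,j)$-chain at $z$ and take $h=i$, which spares $y_is$ as this edge lies on the $(i,j)$-chain through $w$. Now choose a colour $b$ missing at $w$ and swap the $(h,b)$-chain at $z$. These swaps are safe of type~(b), so they avoid $w$. They preserve the fan, whose edges have colours in $P\setminus\{b\}$. As $z$ and $w$ now both miss $b$, Observation~\ref{obs:shift} shows that $s$ and $w$ are $P$-compatible.

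Changes of type~(a) can therefore make $s$ and $w$ miss a common colour $b'\in P$. Finally, swap the $(i,b')$-chain at $s$, which is safe of type~(b). Now $y_is$ is still coloured $j$ and both its ends miss $i$. So the $(i,j)$-chain at $y_i$ is the single edge $y_is$, contrary to Claim~\ref{cl:link}.
\end{proof}

\section{One colour class at a time}\label{sec:main}

Together, Lemmas~\ref{lem:vizing} and~\ref{lem:star} let us take colour $1$ off any edge, at the cost of putting it on at most one other.

\begin{lemma}\label{lem:move}
Let $G$ be triangle-free, let $N$ be the set of edges coloured $1$ in a colouring $\alpha$, and let $vw\in N$. Then $\alpha$ is Kempe-equivalent to a colouring in which the set of edges coloured $1$ is either $N-vw$, or $N-vw+wz$ for some vertex $z$ whose only missing colour in $\alpha$ is $1$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:vizing} with $s=v$ and $P=\{2,\ldots,k\}$. If $v$ and $w$ are $P$-compatible, make them miss a common colour of $P$ and give it to $vw$. Otherwise there is a $P$-fan $(z_0,\ldots,z_r)$ from $v$ around $w$ such that $z_r$ misses only colour $1$, and in particular $r\geq1$. Give $wz_r$ the colour $1$, and give $wz_{t-1}$ the colour $\alpha(wz_t)$ for $1\leq t\leq r$. This permutes the colours at $w$, and each edge $wz_t$ receives a colour that was missing at $z_t$. The result is thus a colouring, and it is Kempe-equivalent to $\alpha$ by Lemma~\ref{lem:star}.
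\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We show by induction on $k$ that if a colouring $\gamma$ of a triangle-free graph $G$ uses fewer than $k$ colours, then every colouring is Kempe-equivalent to $\gamma$. This is clear if $G$ has no edge. Otherwise, we may assume that $\gamma$ uses colour $1$, and we let $M$ be the matching that it colours $1$.

Within a given Kempe equivalence class, choose a colouring $\alpha$ whose set $N$ of edges coloured $1$ maximises $|N\cap M|$ and, subject to this, minimises $|N|$. It suffices to prove that $N=M$, since induction then applies to $G-M$ with the colours $2,\ldots,k$.

We claim that \emph{no vertex covered by $M$ misses $1$}. Suppose that $uv\in M$ and that $u$ misses $1$. If $v$ has an edge $vw\in N$, then $w\neq u$ and $vw\notin M$, and we apply Lemma~\ref{lem:move} to $vw$. This does not decrease $|N\cap M|$, and it makes $v$ miss $1$. The vertex $u$ still misses $1$, because it is not adjacent to $w$ by triangle-freeness. Whether or not this step was needed, we can now recolour $uv$ with $1$, contradicting the choice of $\alpha$.

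A vertex whose only missing colour is $1$ has degree $k-1$, so it meets every colour class of $\gamma$, including $M$. By the claim, there is no such vertex. Lemma~\ref{lem:move} therefore lets us remove any edge from $N$ without adding another, and the choice of $\alpha$ gives $N\subseteq M$. The ends of an edge in $M\setminus N$ would then miss $1$, so the claim yields $N=M$.
\end{proof}

\section{Conclusion}

Triangle-freeness enters the proof twice, each time to ensure that a vertex is not adjacent to $w$: the vertex $s$ in Lemma~\ref{lem:star}, and the vertex $u$ in the proof of Theorem~\ref{th:main}.

Lemma~\ref{lem:star} does need some hypothesis. Take $k=5$ and $G=K_5$ on the vertex set $\mathbb{Z}_5$, and colour each edge $xy$ with $x+y$. Any two colour classes form a Hamiltonian path, so Kempe changes can only rename the colours. Yet recolouring each edge $0x$ with $2x$ gives a colouring with different colour classes. It would be interesting to know whether the method can nevertheless shorten Narboni's proof~\cite{narboni} for all simple graphs.

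\end{document}
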